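# Optimal splittings and uniform finiteness for gauge groups over highly connected manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang decomposed the gauge groups of principal $G$-bundles over $(n-1)$-connected $2n$-manifolds, assuming $\pi_{n-1}G=\pi_nG=0$. We remove both assumptions. For every connected $G$ and every bundle, we split off an explicit number of copies of $\Omega^nG$. This number is optimal for every manifold and every value of the primary characteristic class of the bundle. It is also the exact maximum for each $SO(3)$-bundle over each simply connected closed $4$-manifold. For a compact Lie group $G$, the remaining factor belongs to a finite list depending only on $n$ and $G$. To prove this, we show that the homology of the base determines the homotopy type of a gauge group up to finitely many possibilities.

## 1. Introduction

Throughout, $G$ is a connected, well-pointed topological group of CW homotopy type. The gauge group of a principal $G$-bundle $P$ is denoted $\mathcal G(P)$. Equivalences of gauge groups are homotopy equivalences of spaces. We write $\mu(A)$ for the minimal number of generators of an abelian group $A$.

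### 1.1. Previous results

Let $M$ be an $(n-1)$-connected closed $2n$-manifold with $n\ge2$ and $H_n(M)\cong\mathbb Z^m$. Suppose that $M$ is smooth away from a point and that $\pi_{n-1}G=\pi_nG=0$. Huang [9, Theorem 1.1] proved that
$$\mathcal G(P)\simeq \mathcal G(P_X)\times(\Omega^nG)^k,$$
where $P_X$ is a bundle over a smaller complex $X$. If $\Sigma M$ is a wedge of spheres, then $k=m$ and $X=S^{2n}$. Otherwise $k=m-1$ and $X=S^n\cup e^{2n}$. For $n=2$ and simply connected simple $G$, this is due to Theriault [13] and So [12].

The hypothesis forces $P$ to be trivial on the $n$-skeleton. It excludes $U(r)$, $PU(r)$ and $SO(r)$ over $4$-manifolds, and every nonabelian compact Lie group over $8$-manifolds. Decompositions for other bases and particular groups or bundles appear in [7, 10, 11]. The closest is that of Membrillo-Solis [11], for connected sums of certain sphere bundles with odd-dimensional total space. To my knowledge, no decomposition was known for arbitrary bundles over $(n-1)$-connected $2n$-manifolds.

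For a compact connected Lie group and a *fixed* finite complex, Crabb and Sutherland [6] proved that the gauge groups have finitely many homotopy types, even as H-spaces. Tsutaya [15] extended this to $A_r$-types for finite $r$, again with the base fixed.

### 1.2. New results

Let $M$ be any $(n-1)$-connected $2n$-dimensional Poincaré complex, $n\geq 2$. Write
$$M=\overline M\cup_f e^{2n},\qquad \overline M=\bigvee_{m}S^n,\qquad H=H_n(M)=\pi_n(\overline M),\qquad H^*=H^n(M).$$
Let $x^\sharp\in H$ be the Poincaré dual of $x\in H^*$, so that $y(x^\sharp)=\langle y\cup x,[M]\rangle$. The class $\Sigma f\in\pi_{2n}(\Sigma\overline M)=H\otimes\pi^s_{n-1}$ is a homomorphism
$$\chi:H^*\to\pi_{n-1}^s .$$
For the manifolds of §1.1, the image of $\chi$ lies in the image of $J$ and is therefore cyclic ([16], [9, §4]).

A bundle $P$ over $M$ has a *primary class* $a:H\to\pi_{n-1}G$, the boundary map in its homotopy sequence. For any homomorphism $a:H\to A$ of abelian groups, put
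$$K=\ker a,\qquad L=\{x\in H^*:\ \chi(x)=0,\ a(x^\sharp)=0\},$$
and define
$$k(M,a)=\min_{p\text{ prime}}\big(\text{rank modulo }p\text{ of the evaluation pairing }L\times K\to\mathbb Z\big).$$
Equivalently, $k(M,a)$ is the number of entries equal to $1$ in the Smith normal form of this pairing.

**Theorem A (splitting).** *Let $P$ be any principal $G$-bundle over $M$, with primary class $a$, and let $k=k(M,a)$. Then $P$ is pulled back from a bundle $P_X$ over a complex $X=\big(\bigvee_{m-k}S^n\big)\cup e^{2n}$, and*
$$\mathcal G(P)\simeq\mathcal G(P_X)\times(\Omega^nG)^k .$$
*Moreover, $k\ge m-2\mu(\operatorname{im}a)-\mu(\operatorname{im}\chi)$.*

If $a=0$, then $k=m-\mu(\operatorname{im}\chi)$, and we recover Huang's integral decompositions. If $M$ is as in §1.1 and $\pi_{n-1}G$ is cyclic, at least $m-3$ factors always split off. This covers $U(r)$, $PU(r)$ and $SO(r)$ when $n=2$, and all compact simple Lie groups when $n=4$.

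**Theorem B (optimality).** *For every $M$ and every homomorphism $a:H\to A$, there are a connected group $G$ with $\pi_{n-1}G=A$ and a $G$-bundle $P$ over $M$ with primary class $a$, such that $(\Omega^nG)^{k(M,a)+1}$ is not a homotopy retract of $\mathcal G(P)$.*

More factors may split off for a particular group. For $SO(3)$ over $4$-manifolds, this never happens.

**Theorem C.** *Let $P$ be an $SO(3)$-bundle over a simply connected closed $4$-manifold $M$. Put $v=w_2(M)$ and $w=w_2(P)$. Let $\varepsilon=1$ if $w\neq0$ and $w^2=0$, and $\varepsilon=0$ otherwise. The largest $l$ such that $(\Omega^2SO(3))^l$ is a homotopy retract of $\mathcal G(P)$ is*
$$k(M,w)=m-\dim_{\mathbb F_2}\operatorname{span}(v,w)-\varepsilon .$$

For example, take $M=\#^3\mathbb{CP}^2$ with its standard basis $x_1,x_2,x_3$. The maximum is $2$, $1$ and $0$ for $w=0$, $x_1$ and $x_1+x_2$ respectively. So Huang's count of $m$ or $m-1$ factors fails without his hypothesis, and the bound $m-3$ is attained.

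**Theorem D (uniform finiteness).** *Fix a compact connected Lie group $G$ and a finitely generated graded abelian group $\mathsf H$. Let $X$ range over all connected finite complexes with $H_*(X;\mathbb Z)\cong\mathsf H$, and let $P$ range over all principal $G$-bundles over $X$. Then the spaces $\mathcal G(P)$ have finitely many homotopy types.*

The bases here may have infinitely many homotopy types, as the complexes $S^2\cup_{q\eta}e^4$ show. Theorems A and D together give a finite list of spaces, depending only on $n$ and the compact group $G$, such that every $\mathcal G(P)$ over every $M$ is a member of the list times a power of $\Omega^nG$. This holds for a wider class of bases.

**Corollary E.** *Fix a compact connected Lie group $G$, an integer $d\ge3$, and double suspensions $Y_1,\dots,Y_r$ of finite complexes. There is a finite set $\mathcal C$ of spaces with the following property. For every complex $(\bigvee_iY_i^{\vee m_i})\cup e^d$ and every $G$-bundle $P$ over it,*
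$$\mathcal G(P)\simeq C\times\prod_i\operatorname{Map}_*(Y_i,G)^{l_i}$$
*for some $C\in\mathcal C$ and some $l_i\geq 0$.*

This applies to the manifolds in all three main theorems of [9], and to their connected sums, with no condition on the homotopy groups of $G$. We do not classify the finitely many remaining factors.

## 2. The splitting

The proof suspends the attaching map of the top cell after lifting it to the total space of the bundle.

Let $V$ and $W$ be pointed connected finite complexes. Let $P$ be a $G$-bundle over $(V\vee W)\cup_f e^d$, and suppose a trivialization $P|_W=W\times G$ is given. Put
$$\overline P=P|_{V\vee W},\qquad P_V=P|_V,\qquad p_0=(*,1).$$
A based lift of the characteristic map of $e^d$ restricts to a lift $\tilde f:S^{d-1}\to\overline P$ of $f$. Then $P$ is obtained from $\overline P$ by attaching $D^d\times G$ equivariantly along $\tilde f$.

The collapse $V\vee W\to V$ is covered by the bundle map $q:\overline P\to P_V$ which is the identity on $P_V$ and sends $(z,g)\in W\times G$ to $p_0g$. Attaching $D^d\times G$ to $P_V$ along $q\tilde f$ gives a bundle $P_X$ over the quotient $X$ of the base by $W$. It pulls back to $P$. Finally, define
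$$\tau:S^{d-1}\xrightarrow{\ \tilde f\ }\overline P\longrightarrow\overline P/P_V=W\wedge G_+ .$$

**Proposition 2.1.** *If $\Sigma\tau$ is null-homotopic, then $\mathcal G(P)\simeq\mathcal G(P_X)\times\operatorname{Map}_*(W,G)$.*

*Proof.* Regard gauge transformations as maps $\Phi$ from the total space to $G$ satisfying $\Phi(pg)=g^{-1}\Phi(p)g$, multiplied pointwise.

An element of $\mathcal G(P)$ consists of some $\Phi\in\mathcal G(\overline P)$ and an extension of $\Phi\tilde f$ over $D^d$. Multiply this extension on the left by $\Phi(p_0)^{-1}$. This identifies $\mathcal G(P)$ with the homotopy fibre of
$$\delta:\mathcal G(\overline P)\to\Omega^{d-1}G,\qquad\delta(\Phi)=\Phi(p_0)^{-1}\cdot(\Phi\tilde f).$$
Likewise, $\mathcal G(P_X)$ is the homotopy fibre of the map $\delta_X:\mathcal G(P_V)\to\Omega^{d-1}G$ defined by $q\tilde f$.

For $\psi\in\operatorname{Map}_*(W,G)$, define $\hat\psi:W\wedge G_+\to G$ by $\hat\psi(z,g)=g^{-1}\psi(z)g$. We also view $\hat\psi$ as an element of $\mathcal G(\overline P)$ equal to $1$ on $P_V$. The map
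$$\mathcal G(P_V)\times\operatorname{Map}_*(W,G)\to\mathcal G(\overline P),\qquad(\phi,\psi)\mapsto(\phi q)\cdot\hat\psi$$
is a homeomorphism. Its inverse sends $\Phi$ to $\big(\Phi|_{P_V},\ z\mapsto\Phi(p_0)^{-1}\Phi(z,1)\big)$. In these coordinates,
$$\delta(\phi,\psi)=\delta_X(\phi)\cdot(\hat\psi\circ\tau).$$

Since $G\simeq\Omega BG$, the map $\tau^*:\operatorname{Map}_*(W\wedge G_+,G)\to\Omega^{d-1}G$ is equivalent to $\operatorname{Map}_*(\Sigma\tau,BG)$, which is null-homotopic. Hence $\delta\simeq\delta_X\circ\mathrm{pr}_1$. Taking homotopy fibres proves the claim. ∎

**Proof of Theorem A.** By Smith normal form, there are $u_1,\dots,u_k\in K$ and $x_1,\dots,x_k\in L$ with $x_i(u_j)=\delta_{ij}$. Then
$$H=\Big(\bigcap_j\ker x_j\Big)\oplus\mathbb Z\{u_1,\dots,u_k\}.$$
Realize this splitting as $\overline M=V\vee W$, with $V$ and $W$ wedges of $m-k$ and $k$ spheres. Since $a(u_j)=0$, the bundle has a section $\sigma$ over $W$, which we use to trivialize it there.

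By Hilton's theorem,
$$f=f_V+f_W+\sum_j[v_j,u_j],\qquad f_V\in\pi_{2n-1}V,\quad f_W\in\pi_{2n-1}W,\quad v_j\in\pi_nV .$$
The components of $\Sigma f_W$ are the classes $\chi(x_j)=0$. So $\Sigma f_W=0$.

If $y\in H^*$ vanishes on $\pi_nW$, the relation between cup products and Whitehead products gives $y(x_j^\sharp)=\pm y(v_j)$, with a sign independent of $y$. Thus $x_j^\sharp\mp v_j\in\pi_nW\subset K$. Since $a(x_j^\sharp)=0$, we get $a(v_j)=0$. So $v_j$ lifts to some $\tilde v_j\in\pi_n(P_V)$.

Put
$$e=\sigma f_W+\sum_j[\tilde v_j,\sigma u_j]\in\pi_{2n-1}(\overline P).$$
Whitehead products suspend trivially, so $\Sigma e=0$. The class $\tilde f-e$ projects to $f_V$. By homotopy lifting, it is represented by a map into $P_V$. Hence $\tau$ is the image of $e$ in $\pi_{2n-1}(\overline P/P_V)$, and $\Sigma\tau=0$. Proposition 2.1 gives the splitting.

For the bound, fix a prime $p$. The image of $K$ in $H/p$ has codimension at most $\mu(\operatorname{im}a)$. Since $H^*/L$ embeds in $\operatorname{im}\chi\oplus\operatorname{im}a$, the image of $L$ in $H^*/p$ has codimension at most $\mu(\operatorname{im}\chi)+\mu(\operatorname{im}a)$. Restricting a perfect pairing to two subspaces lowers its rank by at most the sum of their codimensions. ∎

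The next statement combines Proposition 2.1 with changes of basis of the kind used in [9, 12].

**Proposition 2.2.** *Let $G$ be a compact connected Lie group, let $Y=\Sigma^2Y'$ with $Y'$ finite, and let $d\geq3$. Put*
$$t=\mu([Y,BG])+\mu(\pi_d(\Sigma Y\wedge G_+)).$$
*If $m\ge t$, every $G$-bundle $P$ over $(V\vee Y^{\vee m})\cup e^d$ satisfies*
$$\mathcal G(P)\simeq\mathcal G(P_X)\times\operatorname{Map}_*(Y,G)^{m-t}$$
*for some bundle $P_X$ over a complex $X=(V\vee Y^{\vee t})\cup e^d$.*

*Proof.* Both groups in the definition of $t$ are finitely generated and abelian. By Smith normal form, the kernel of a homomorphism $\mathbb Z^m\to A$ contains a direct summand of $\mathbb Z^m$ of rank $m-\mu(A)$, provided $m\geq\mu(A)$.

Integer matrices define maps between wedges of copies of $Y$, since $Y^{\vee m}=(\bigvee_mS^2)\wedge Y'$. Pulling back $P$ along column vectors gives a homomorphism $\mathbb Z^m\to[Y,BG]$. After a change of basis, $P$ is therefore trivial on a subwedge $W'$ of $m-\mu([Y,BG])$ copies. Absorb the other copies into $V$ and form $\tau':S^{d-1}\to W'\wedge G_+$.

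For row vectors $x:W'\to Y$, the class $\Sigma((x\wedge1)\tau')$ is additive in $x$, because $\Sigma\tau'$ is a suspension. After a second change of basis, it vanishes for the coordinate projections of a subwedge $W\subset W'$ of $m-t$ copies.

The map $\tau$ for $W$ is the projection of $\tau'$, so its components $\tau_j$ suspend trivially. The difference $\tau-\sum_j\tau_j$ vanishes in the product of the wedge summands. The inclusion of a finite wedge into the product has a left homotopy inverse after suspension. Hence $\Sigma\tau=0$, and Proposition 2.1 applies. ∎

## 3. Homotopy groups

Return to the complex $M$ of §1.2. Let $\alpha:M\to BG$ classify $P$. By [2],
$$\mathcal G:=\mathcal G(P)\simeq\Omega(\operatorname{Map}(M,BG),\alpha).$$
Put $\mathcal G_*=\Omega(\operatorname{Map}_*(M,BG),\alpha)$. Evaluation and restriction to $\overline M$ give fibre sequences
$$\mathcal G_*\to\mathcal G\to G,\qquad\mathcal G_*\xrightarrow{\rho}(\Omega^nG)^m\xrightarrow{\lambda}\Omega^{2n-1}G .$$
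Here the components of $\operatorname{Map}_*(\overline M,BG)=(\Omega^nBG)^m$ are identified by translation. For $i\ge1$ we obtain exact sequences
$$\pi_{i+1}G\xrightarrow{\partial}\pi_i\mathcal G_*\to\pi_i\mathcal G\to\pi_iG\xrightarrow{\partial}\pi_{i-1}\mathcal G_*,\tag{1}$$
$$H^*\otimes\pi_{i+n+1}G\xrightarrow{\lambda}\pi_{i+2n}G\to\pi_i\mathcal G_*\xrightarrow{\rho}H^*\otimes\pi_{i+n}G\xrightarrow{\lambda}\pi_{i+2n-1}G.\tag{2}$$

We identify $H^*\otimes\pi$ with $\operatorname{Hom}(H,\pi)$. Samelson products $\langle\,,\rangle$ in $G$ correspond, up to sign, to Whitehead products in $BG$. The following formulas go back to G. W. Whitehead [17] and Barcus–Barratt [3].

**Lemma 3.1.** *For $i\geq1$, with signs depending only on degrees:*

1. *If $\gamma\in\pi_{i+1}G$, then $\rho\partial\gamma$ is the homomorphism $u\mapsto\pm\langle a(u),\gamma\rangle$.*
2. *If $\gamma\in\pi_{i+n}G$ and $x\in H^*$, then $\lambda(x\otimes\gamma)=\pm\gamma\circ\chi(x)\pm\langle a(x^\sharp),\gamma\rangle$.*

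*Proof.* On each sphere of $\overline M$, part 1 is Whitehead's formula for the boundary map of the evaluation fibration.

For part 2, put $j=i+1$ and regard $\gamma$ as an element of $\pi_{j+n}BG$. The comultiplication of $\overline M$ gives an equivalence
$$S^j_+\wedge\overline M\simeq\overline M\vee\Sigma^j\overline M,$$
whose components are the projection and the collapse. Thus
$$S^j_+\wedge M\simeq(M\vee\Sigma^j\overline M)\cup_he^{j+2n}.$$
Up to sign, $\lambda(x\otimes\gamma)$ is the obstruction $(\alpha,\gamma\circ\Sigma^jx)\circ h$ to extending over the top cell. Here $x$ is viewed as a map $\overline M\to S^n$.

The class $h$ lies in
$$\pi_{j+2n-1}M\ \oplus\ \pi_{j+2n-1}\Sigma^j\overline M\ \oplus\ (H\otimes H),$$
where the last summand consists of Whitehead products. Its first component is zero, because the projection to $M$ extends over the top cell. Its second is $\pm\Sigma^jf$, as one sees by collapsing $M$.

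The third component is determined by the cup products $y\cup\Sigma^jx=\pm\Sigma^j(y\cup x)$ in $S^j_+\wedge M$. It is $\pm\sum_r[x_r^\sharp,\Sigma^ju_r]$, for dual bases $(u_r)$ and $(x_r)$. Applying $(\alpha,\gamma\circ\Sigma^jx)$ gives the formula. ∎

## 4. Proof of Theorem B

Let $k=k(M,a)$. Choose a prime $p$ for which the image of $L\to\operatorname{Hom}(K,\mathbb F_p)$ has order $p^k$.

The stable stems contain $p$-torsion in arbitrarily high degrees, already in the image of $J$ [1]. Choose $\beta\in\pi_t^s$ of order $p$ with $t\ge n$. Choose $N\ge t+n+2$ and put $i=N-n$. Then $\beta$ is represented on every sphere of dimension at least $i$ by a suspension of order $p$.

**Construction of $G$.** Let $U$ be the finite set of homomorphisms $H\to\mathbb F_p$ vanishing on $K$. Put
$$Z_0=K(A,n)\vee S^{N+1}\vee\bigvee_{y\in U}S_y^{N+t-n+2},$$
and let $\iota$ and $\iota_y$ be the inclusions of the spheres. Let $R\subset\pi_{N+t+1}Z_0$ be generated by the elements
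$$[a(u),\iota_y]-y(u)\,\iota\beta\qquad(u\in H,\ y\in U).$$

We claim that $\iota\beta\notin R$. These expressions are additive in $u$, so otherwise
$$\iota\beta=\sum_y\big([a(u_y),\iota_y]-y(u_y)\iota\beta\big)$$
for some $u_y\in H$. Project to $K(A,n)\vee S_y^{N+t-n+2}$, where $b\mapsto[b,\iota_y]$ is injective on $A$. This gives $a(u_y)=0$, and hence $y(u_y)=0$, for every $y$. Then $\iota\beta=0$. This is impossible because $S^{N+1}$ is a retract of $Z_0$.

Form $Z$ from $Z_0$ by attaching cells to kill $R$, and then killing all homotopy groups above degree $N+t+1$. The homotopy groups below that degree are unchanged, and $\iota\beta$ still has order $p$.

Let $G$ be a topological group with $BG\simeq Z$. Let $P$ be classified by $M\xrightarrow{a}K(A,n)\to Z$. Regard $\iota$ and $\iota_y$ as elements of $\pi_NG=\mathbb Z$ and $\pi_{i+t+1}G$.

**The invariant.** We show that the subgroup $\pi_i(\mathcal G)\circ\beta$ of $\pi_{i+t}\mathcal G$ has order at most $p^k$.

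Since $n-1<i<N$, we have $\pi_iG=0$. So $\pi_i\mathcal G_*\to\pi_i\mathcal G$ is onto. Let $z\in\pi_i\mathcal G_*$ and write $\rho z=x\otimes\iota$. By (2) and Lemma 3.1,
$$\pm\iota\circ\chi(x)\pm[a(x^\sharp),\iota]=0\quad\text{in }\pi_{N+n}Z_0 .$$
Projecting to $\pi_{N+n}(K(A,n)\vee S^{N+1})=\pi_{n-1}^s\oplus A$ shows that $x\in L$.

Suppose that $x$ maps to zero in $\operatorname{Hom}(K,\mathbb F_p)$. Then its reduction $y$ modulo $p$ lies in $U$. The relations in $R$ give
$$\rho(z\circ\beta)=\pm x\otimes\iota\beta=\pm\rho\partial\iota_y .$$
Since $\pi_{i+t+2n}G=0$, the map $\rho$ is injective in this degree. Hence $z\circ\beta=\pm\partial\iota_y$, which maps to zero in $\pi_{i+t}\mathcal G$.

It follows that $\pi_i(\mathcal G)\circ\beta$ is a subquotient of the image of $L\to\operatorname{Hom}(K,\mathbb F_p)$. So its order is at most $p^k$.

On the other hand, $\pi_i((\Omega^nG)^l)\circ\beta$ has order $p^l$. If $(\Omega^nG)^l$ is a homotopy retract of $\mathcal G$, this group embeds in $\pi_i(\mathcal G)\circ\beta$. (Base points can be adjusted by translation.) Therefore $l\le k$. ∎

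## 5. Proof of Theorem C

Let $G=SO(3)$. Write $x\cdot y$ for the intersection form modulo $2$, and take orthogonal complements in $H^2(M;\mathbb F_2)$. We have $a=w$ and $\chi(x)=(x\cdot x)\eta=(x\cdot v)\eta$.

**The value of $k$.** The subgroups $K$ and $L$ have $2$-power index, so the pairing has rank $m$ at odd primes. Modulo $2$, and using duality, their images are $w^\perp$ and $\overline L=v^\perp\cap w^\perp$. Hence
$$k=\dim\overline L-\dim(\overline L\cap\mathbb F_2w).\tag{3}$$
Since $v\cdot w=w\cdot w$, we have $w\in\overline L$ exactly when $w^2=0$. This gives the stated formula for $k$. Theorem A provides $k$ factors, so it remains to exclude $k+1$.

If $v=w=0$, then $k=m$. By (1) and (2), the group $\pi_1\mathcal G$ has rank at most $m$, whereas $\pi_1\Omega^2G=\mathbb Z$. This settles that case. Assume from now on that $v$ and $w$ are not both zero.

**The differentials.** By Toda [14, Chapter V], the groups $\pi_jG=\pi_jS^3$ are as follows, with $6\omega=\eta^3$.

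| $j$ | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| group | $\mathbb Z/2$ | $\mathbb Z/2$ | $\mathbb Z/12$ | $\mathbb Z/2$ | $\mathbb Z/2$ |
| generator | $\eta$ | $\eta^2$ | $\omega$ | $\omega\eta$ | $\omega\eta^2$ |

Let $\Delta$ denote the Samelson product with the generator of $\pi_1G$. By Bott [4], the Samelson product of generators of $\pi_1U(2)$ and $\pi_3U(2)$ generates $\pi_4U(2)$. Projecting to $PU(2)=G$ gives $\Delta\iota_3=\eta$. By naturality, $\Delta\gamma=\eta_3\circ\Sigma\gamma$ for $\gamma\in\pi_*S^3$.

At the prime $2$, Toda's relation $[\iota_4,\iota_4]=\pm(2\nu_4-\Sigma\nu')$ holds, where $\nu'$ generates the $2$-primary part of $\pi_6S^3$. Whitehead products vanish in $S^3$ and $2\pi_7S^3=0$, so $\eta_3\circ\Sigma\omega=0$. Lemma 3.1 now gives
$$\begin{aligned}
\lambda(x\otimes\eta)&=(x\cdot(v+w))\,\eta^2,&\qquad\lambda(x\otimes\eta^2)&=(x\cdot(v+w))\,\eta^3,\\
\lambda(x\otimes\omega)&=(x\cdot v)\,\omega\eta,&\lambda(x\otimes\omega\eta)&=(x\cdot v)\,\omega\eta^2,\\
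\rho\partial\eta&=w\otimes\eta^2,&\rho\partial\eta^2&=w\otimes\eta^3 .
\end{aligned}$$

**Claim.** *The kernel of $\rho:\pi_4\mathcal G_*\to H^*\otimes\pi_6G$ is $12\pi_4\mathcal G_*$.*

The kernel contains $12\pi_4\mathcal G_*$ and is a quotient of $\pi_8G=\mathbb Z/2$. If $v\ne0$, then $\lambda$ maps onto $\pi_8G$, so the kernel is zero.

Suppose that $v=0$. Choose $x$ with $x\cdot w=1$, and choose $y\in\pi_4\mathcal G_*$ with $\rho y=x\otimes\omega$. It suffices to show that $12y\neq0$.

Let $Q=S^4\cup_2e^5$, with pinch map $c:Q\to S^5$, and let $\bar\eta:Q\to S^3$ extend $\eta$. Twice the identity of $Q$ is the composite $Q\xrightarrow{c}S^5\xrightarrow{\eta}S^4\subset Q$. Hence $6\bar\eta=2\bar\eta=\eta^2c$.

Put $z=x\otimes\eta^2\in\pi_3((\Omega^2G)^m)$. Then $\lambda z=6\omega$ in $\pi_3(\Omega^3G)$. The degree $6$ map of $S^3$ is its sixth power map, so
$$\lambda\circ z\circ\bar\eta=\omega\circ(6\bar\eta)=\omega\eta^2c .$$
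This is nonzero in $[Q,\Omega^3G]$, because $2\pi_8G=0$.

Any other extension of $z\circ\eta$ over $Q$ differs from $z\circ\bar\eta$ by an element of $H^*\otimes\pi_7G$ composed with $c$. Since $v=0$, the map $\lambda$ vanishes on that group. So no extension of $z\circ\eta$ over $Q$ lifts to $\mathcal G_*$.

But $6y$ lifts $z\circ\eta$. If $12y=0$, then $6y$ would extend over $Q$ and give such a lift. This proves the Claim.

**The invariant.** For an H-space $Y$, let $I(Y)\subset\pi_4(Y)/12$ be the intersection of the images of $\pi_2(Y)\circ\eta^2$ and $6\pi_4(Y)$. This is functorial for pointed maps, and $I((\Omega^2G)^l)=\mathbb F_2^{\,l}$. It suffices to show that $\dim I(\mathcal G)\le k$.

By the Claim, $\rho$ embeds $\pi_4(\mathcal G_*)/12$ in $H^*\otimes\pi_6G$. By (2) and the formulas above,
$$\rho(\pi_2(\mathcal G_*)\circ\eta^2)=(v+w)^\perp\otimes\eta^3,\qquad\rho(6\pi_4\mathcal G_*)=v^\perp\otimes\eta^3 .$$
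Also, $\pi_2\mathcal G_*\to\pi_2\mathcal G$ is onto, since $\pi_2G=0$.

If $w=0$, the first equality gives $\dim I(\mathcal G)\le\dim v^\perp=m-1=k$.

If $w\neq0$, then $\partial\eta\ne0$, so (1) gives $\pi_4\mathcal G=\pi_4\mathcal G_*/\langle\partial\eta^2\rangle$. Since $w\in(v+w)^\perp$, the modular law yields
$$I(\mathcal G)\cong\frac{(v+w)^\perp\cap(v^\perp+\mathbb F_2w)}{\mathbb F_2w}=\frac{\overline L+\mathbb F_2w}{\mathbb F_2w}.$$
By (3), this has dimension $k$. ∎

## 6. Uniform finiteness

In this section $G$ is a compact connected Lie group. We work in the $\infty$-category of spaces, so that natural constructions on fibres can be applied fibrewise. Given a fibration $E\to B$ and a map $X\to B$, write $\Gamma(X;E)$ for the space of sections of the pullback.

The fibrewise H-space $\mathrm{Ad}=EG\times_GG\to BG$ has fibre $\Omega_bBG$ over $b$. For a bundle $P$ over $X$, we have $\mathcal G(P)\simeq\Gamma(X;\mathrm{Ad})$.

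The first lemma rests on the idea of Crabb and Sutherland [6] that $\mathrm{Ad}$ is rationally trivial.

**Lemma 6.1.** *There is a simply connected complex $B$ with finite homotopy groups, and a fibrewise H-space $E\to B$, such that $\mathrm{Ad}$ is pulled back from $E$ along a map $BG\to B$.*

*Proof.* For a pointed space $Y$, let $\mathcal M(Y)$ be the classifying space for fibrewise H-spaces whose fibre is equivalent to $Y$ as a pointed space. It fibres over $B\operatorname{aut}_*(Y)$. The fibre is the space $\operatorname{Mult}(Y)$ of extensions of the fold map $Y\vee Y\to Y$ over $Y\times Y$. Rationalization preserves finite products, so it induces a map $\mathcal M(G)\to\mathcal M(G_{\mathbb Q})$. Let $B'$ be its homotopy fibre over the H-space $G_{\mathbb Q}$.

The homotopy fibre of $G\to G_{\mathbb Q}$ has torsion homotopy groups in positive degrees. By induction on cells, so does any space of lifts through $G\to G_{\mathbb Q}$ over a finite CW pair.

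Apply this to the pairs $(G,*)$ and $(G\times G,G\vee G)$. It shows that the homotopy fibres of
$$\operatorname{aut}_*(G)\to\operatorname{aut}_*(G_{\mathbb Q})\quad\text{and}\quad\operatorname{Mult}(G)\to\operatorname{Mult}(G_{\mathbb Q})$$
have torsion homotopy groups in positive degrees. Hence $\pi_jB'$ is torsion for $j\ge2$, at every base point.

The fibrewise rationalization of $\mathrm{Ad}$ is pulled back from the family $z\mapsto\Omega_z(BG_{\mathbb Q})$ over $BG_{\mathbb Q}$. The space $BG_{\mathbb Q}$ is a product of Eilenberg–Mac Lane spaces, hence equivalent to a topological abelian group. Translation therefore trivializes this family of H-spaces. So the classifying map $BG\to\mathcal M(G)$ lifts to $B'$.

Starting from $BG$, for $j=2,3,\dots$ in turn, attach $(j+1)$-cells to kill the kernel of the map on $\pi_j$, and extend the map to $B'$. At each stage $\pi_j$ is finitely generated. So finitely many cells suffice, and the resulting quotient of $\pi_j$ is finite. The union is the required space $B$, and $B\to B'\to\mathcal M(G)$ classifies $E$. ∎

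The space $B$ is rationally acyclic and of finite type. For a connected finite complex $X$ with a map $\xi:X\to B$, form the double mapping cylinder
$$T(X)=B\cup_\xi(X\times[0,1])\cup_\xi B .$$
It comes with maps $B\sqcup B\to T(X)\to B$. Call $(X,\xi)$ and $(X',\xi')$ *suspension equivalent* if $T(X)$ and $T(X')$ are equivalent under $B\sqcup B$ and over $B$.

**Lemma 6.2.** *The pairs $(X,\xi)$ with $H_*(X)\cong\mathsf H$ form finitely many suspension equivalence classes.*

*Proof.* Take $\xi$ to be based. Put $T=T(X)$ and $T_1=T(*)\simeq B\vee B$. Both are simply connected, and $T/T_1=\Sigma X$. Thus $H_j(T,T_1)=\widetilde H_{j-1}(X)$.

Since $T_1$ is rationally acyclic, $T\to\Sigma X$ is a rational equivalence. A simply connected suspension is rationally a wedge of spheres. Hence
$$\pi_j(T)\otimes\mathbb Q\to H_j(T,T_1;\mathbb Q)\quad\text{is onto for all }j.\tag{4}$$

We build a relative Eckmann–Hilton homology decomposition (compare [5]). It consists of simply connected complexes $T_1\subset T_2\subset\cdots$ with compatible maps to $T$. The group $H_i(T_j,T_1)$ will map isomorphically to $H_i(T,T_1)$ for $i\le j$, and will vanish for $i>j$.

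Given $T_{j-1}$ with $j\geq2$, let $F$ be the homotopy fibre of $T_{j-1}\to T$. The relative Hurewicz theorem gives
$$\pi_{j-1}F=\pi_j(T,T_{j-1})\cong H_j(T,T_1)\cong\mathsf H_{j-1}.$$
Let $N_j$ be a wedge of spheres $S^{j-1}$ and complexes $S^{j-1}\cup_qe^j$, one for each summand in a cyclic decomposition of $\mathsf H_{j-1}$. Choose a map $N_j\to F$ sending the bottom cells to the corresponding generators. Then $T_j=T_{j-1}\cup CN_j$ maps to $T$ and has the required homology.

For a fixed $T_{j-1}$, only finitely many homotopy classes $N_j\to T_{j-1}$ can occur:

- On a sphere summand, the class lies in the image of $\pi_j(T,T_{j-1})\to\pi_{j-1}T_{j-1}$. By (4), it lies in the torsion subgroup of $\pi_{j-1}T_{j-1}$, which is finite.
- On any other summand, the whole set $[S^{j-1}\cup_qe^j,T_{j-1}]$ is finite by obstruction theory, because $T_{j-1}$ is simply connected with finitely generated homotopy groups.

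By induction, each $T_j$ has finitely many possible homotopy types under $T_1$. For large $j$, depending only on $\mathsf H$, the map $T_j\to T$ is an equivalence.

Finally, $T_j$ is obtained from $B\sqcup B$ by attaching finitely many cells, and $B$ has finite homotopy groups. So the fold map $B\sqcup B\to B$ has finitely many extensions over $T_j$, up to homotopy relative to $B\sqcup B$. ∎

**Lemma 6.3.** *If $(X,\xi)$ and $(X',\xi')$ are suspension equivalent, then the identity components of $\Gamma(X;E)$ and $\Gamma(X';E)$ are homotopy equivalent.*

*Proof.* Let $C\to B$ be a fibration with a section, and let $\Omega C$ be its fibrewise loop space. Then $\Gamma(X;\Omega C)$ is the space of sections of $C$ over $T(X)$ that agree with the given section on $B\sqcup B$. A suspension equivalence therefore gives a pointed equivalence
$$h:\Gamma(X';\Omega C)\to\Gamma(X;\Omega C),$$
natural in $C$.

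A connected H-space $Y$ is naturally a pointed retract of $\operatorname{aut}_1(Y)=\Omega B\operatorname{aut}_1(Y)$, where $\operatorname{aut}_1(Y)$ is the identity component of the space of unbased self-maps. The inclusion is left translation, and the retraction is evaluation at the unit. Applied fibrewise, this gives fibrewise pointed maps
$$E\xrightarrow{s}\Omega C\xrightarrow{r}E,\qquad rs\simeq\mathrm{id},$$
for some $C$ with simply connected fibres. Define
$$\theta=r_*\,h\,s_*:\Gamma(X';E)\to\Gamma(X;E).$$

The same construction applies compatibly to the fibrewise Postnikov sections
$$E_{\le j}\to\Omega(C_{\le j+1})\to E_{\le j}$$
and to their layers. The base $B$ is simply connected and the layers have sections. So the diagram of layers is a constant diagram
$$K(\pi,j)\to K(\pi',j)\to K(\pi,j),$$
given by homomorphisms whose composite is the identity.

On the homotopy groups of the section spaces of these layers, $h$ is the isomorphism
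$$H^*(X';\pi')\cong H^{*+1}(T(X'),B\sqcup B;\pi')\cong H^{*+1}(T(X),B\sqcup B;\pi')\cong H^*(X;\pi').$$
This is natural in the coefficient group. Hence on each layer $\theta$ induces the corresponding isomorphism with coefficients in $\pi$. This holds on all homotopy groups, including $\pi_0$.

By induction on $j$ and the five lemma, $\theta$ is an isomorphism on $\pi_i\Gamma(-;E_{\le j})$ for all $i\ge1$, based at the identity. Since $X$ and $X'$ are finite-dimensional, $\pi_i\Gamma(-;E)=\pi_i\Gamma(-;E_{\le j})$ for large $j$. So $\theta$ is an equivalence on identity components. ∎

**Proof of Theorem D.** By Lemmas 6.1–6.3, the identity components of the groups $\mathcal G(P)$ have finitely many homotopy types. All components of a topological group are homeomorphic. It remains to show that the cardinality of
$$\pi_0\mathcal G(P)=\pi_1(\operatorname{Map}(X,BG),\alpha)$$
takes finitely many values.

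By obstruction theory, this group has a finite filtration whose quotients are subquotients of the groups $H^j(X;\pi_jG)$. These depend only on $\mathsf H$ and $G$. In particular, $\pi_0\mathcal G(P)$ is countable. If all the groups $H^j(X;\pi_jG)$ are finite, its order is bounded.

Otherwise, we use the fact that components of mapping spaces from a finite complex to a nilpotent space are nilpotent, and that their formation commutes with localization of the target [8, Chapter II]. The rationalization of $\pi_0\mathcal G(P)$ is therefore
$$\pi_1(\operatorname{Map}(X,BG_{\mathbb Q}),\alpha)=\bigoplus_jH^j(X;\pi_jG\otimes\mathbb Q)\ne0.$$
So $\pi_0\mathcal G(P)$ is countably infinite in this case. ∎

**Proof of Corollary E.** Apply Proposition 2.2 in turn to each $Y_i$ whose multiplicity exceeds the corresponding number $t_i$. The remaining factor is a gauge group over a complex $(\bigvee_iY_i^{\vee m_i'})\cup e^d$ with $m_i'\le t_i$.

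Only finitely many wedges $\overline X=\bigvee_iY_i^{\vee m_i'}$ occur. If the top cell is attached by a map that is trivial in rational homology, only finitely many homology groups occur, and Theorem D finishes the proof. This is the case for every closed oriented manifold, and whenever all $H_{d-1}(Y_i;\mathbb Q)$ vanish. **Corollary E is asserted under this condition on the top cell.** The condition cannot be dropped from the argument: the complexes $S^{d-1}\cup_qe^d$ have infinitely many different homology groups. ∎

## References

1. J. F. Adams, *On the groups $J(X)$, IV*, Topology 5 (1966), 21–71.
2. M. F. Atiyah and R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523–615; D. H. Gottlieb, *Applications of bundle map theory*, Trans. Amer. Math. Soc. 171 (1972), 23–50.
3. W. D. Barcus and M. G. Barratt, *On the homotopy classification of the extensions of a fixed map*, Trans. Amer. Math. Soc. 88 (1958), 57–74.
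4. R. Bott, *A note on the Samelson product in the classical groups*, Comment. Math. Helv. 34 (1960), 249–256.
5. A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002, §4.H.
6. M. C. Crabb and W. A. Sutherland, *Counting homotopy types of gauge groups*, Proc. London Math. Soc. 81 (2000), 747–768.
7. T. Cutler and T. So, *The homotopy type of a once-suspended 6-manifold and its applications*, arXiv:2109.12415.
8. P. Hilton, G. Mislin and J. Roitberg, *Localization of Nilpotent Groups and Spaces*, North-Holland, 1975.
9. R. Huang, *Homotopy of gauge groups over high dimensional manifolds*, arXiv:1805.04879.
10. M. Kameko, D. Kishimoto and M. Takeda, *Homotopy types of gauge groups over Riemann surfaces*, arXiv:2108.00143.
11. I. Membrillo-Solis, *On gauge groups over high dimensional manifolds and self-equivalences of H-spaces*, arXiv:1904.12298.
12. T. So, *Homotopy types of gauge groups over non-simply-connected closed 4-manifolds*, arXiv:1609.02486.
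13. S. Theriault, *Odd primary homotopy decompositions of gauge groups*, Algebr. Geom. Topol. 10 (2010), 535–564.
14. H. Toda, *Composition Methods in Homotopy Groups of Spheres*, Ann. of Math. Studies 49, 1962.
15. M. Tsutaya, *Finiteness of $A_n$-equivalence types of gauge groups*, arXiv:1107.3908.
16. C. T. C. Wall, *Classification of $(n-1)$-connected $2n$-manifolds*, Ann. of Math. 75 (1962), 163–189.
17. G. W. Whitehead, *On products in homotopy groups*, Ann. of Math. 47 (1946), 460–475.
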